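\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Pw}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\eqs}{=^{*}}
\newcommand{\neqs}{\neq^{*}}
\newcommand{\rest}{\restriction}

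\title[Outer automorphisms of quotients of symmetric groups]{Outer automorphisms of quotients of symmetric groups at limit cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For uncountable cardinals $\kappa\le\mu$, let $G(\mu,\kappa)$ be the symmetric group on $\mu$ modulo the permutations that move fewer than $\kappa$ points. We prove in ZFC that all automorphisms of $G(\mu,\kappa)$ are inner if $\kappa<\mu$, and also if $\kappa=\mu$ is regular but not inaccessible. In contrast, if $\kappa$ is a strong limit, $2^\kappa=\kappa^+$, and either $\kappa$ is regular or $\square_\kappa$ holds, then the simple group $G(\kappa,\kappa)$ has $2^{2^\kappa}$ outer automorphisms. Hence in $L$ there is an outer automorphism exactly when $\kappa=\mu$ is a limit cardinal, and for $\kappa=\mu=\aleph_{\omega_1}$ the existence of one is independent of ZFC. This settles the uncountable counterpart of the problem solved by Alperin, Covington and Macpherson for the ideal of finite sets.
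\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a permutation group is divided by a normal subgroup, one would like to know whether the automorphisms of the quotient still come from permutations. Let $\kappa\le\mu$ be infinite cardinals. The \emph{support} $\supp(g)$ of $g\in\Sym(\mu)$ is the set of points that $g$ moves. Put
\[
S_\kappa(\mu)=\{g\in\Sym(\mu):|\supp(g)|<\kappa\},\qquad
G(\mu,\kappa)=\Sym(\mu)/S_\kappa(\mu).
\]
By a theorem of Baer \cite{Baer}, the groups $S_\kappa(\mu)$ and the alternating group are the only proper nontrivial normal subgroups of $\Sym(\mu)$. In particular $G(\kappa,\kappa)$ is simple.

Schreier and Ulam \cite{SU} proved in the 1930s that $\Sym(\omega)$ has only inner automorphisms, and the same holds for every infinite symmetric group. The quotients are harder to handle, since they no longer act on points. Alperin, Covington and Macpherson \cite{ACM} showed that $\Out(G(\omega,\omega))$ is infinite cyclic, generated by the automorphism that comes from the shift $n\mapsto n+1$. Truss \cite{Truss} developed a second approach, in which the underlying Boolean algebra is recovered from the group, and Shelah and Truss \cite{ShTr} analysed the first-order theories of all these quotients. For uncountable $\kappa$ the shift gives nothing new, because a bijection between two sets with complements of size ${<}\kappa$ can be corrected to a permutation. So the following problem remains.

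\begin{question}\label{q:main}
Let $\omega<\kappa\le\mu$. Is every automorphism of $G(\mu,\kappa)$ inner?
\end{question}

We are not aware of an earlier answer, or of any model in which one of these groups was known to have an outer automorphism. The closest results concern the Boolean algebra
\[
\B(\mu,\kappa)=\Pw(\mu)/[\mu]^{<\kappa},
\]
on which $G(\mu,\kappa)$ acts. An automorphism of this algebra is \emph{trivial on} a set $X$ if its restriction to the subsets of $X$ is induced by an injection. It is \emph{nowhere trivial} if it is trivial on no set of size at least $\kappa$.

\begin{theorem}[\cite{KLS,KS,PZ}]\label{thm:earlier}
\leavevmode
\begin{enumerate}
\item If $\kappa$ is inaccessible and $2^\kappa=\kappa^+$, then $\B(\kappa,\kappa)$ has a nowhere trivial automorphism.
\item Relative to an inaccessible cardinal, it is consistent that $\kappa$ is inaccessible and every automorphism of $\B(\kappa,\kappa)$ is densely trivial, that is, every set of size $\kappa$ has a subset of size $\kappa$ on which it is trivial.
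\item Relative to an inaccessible cardinal, it is consistent that $\mu$ is inaccessible and $\B(\mu,\kappa)$ has a nontrivial automorphism for every infinite $\kappa\le\mu$.
\end{enumerate}
\end{theorem}

Part (1) is due to Kellner and Shelah \cite{KS}; the case of a measurable cardinal was proved earlier by Kellner, Latif and Shelah \cite{KLS}, who also proved (2). Part (3) is a recent theorem of Po\'or and Zhang \cite{PZ}. Sufficient conditions for triviality were found by Larson and McKenney \cite{LM} and by Shelah and Stepr\=ans \cite{ShSt}.

A nontrivial automorphism of the algebra is not enough to answer Question~\ref{q:main}. One needs an automorphism that also normalizes the group, and this is a severe restriction. Our main theorem locates the cardinals at which it can be met.

\begin{theorem}\label{thm:main}
Let $\omega<\kappa\le\mu$.
\begin{enumerate}
\item Suppose that $\kappa=\mu$ is a strong limit cardinal, that $2^\kappa=\kappa^+$, and that either $\kappa$ is regular or $\square_\kappa$ holds. Then $|\Out(G(\kappa,\kappa))|=2^{\kappa^+}$. Moreover, $G(\kappa,\kappa)$ has $2^{\kappa^+}$ automorphisms each of which agrees with an inner automorphism on every subset of size at most $\kappa$.
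\item Suppose that $\kappa<\mu$, or that $\kappa=\mu\le2^\lambda$ for some $\lambda<\cf(\kappa)$. Then every automorphism of $G(\mu,\kappa)$ is inner.
\end{enumerate}
\end{theorem}

Part (2) applies to every successor cardinal $\kappa$. It also shows that the automorphisms in Theorem~\ref{thm:earlier}(3) cannot normalize the group when $\omega<\kappa<\mu$. Together, the two parts answer Question~\ref{q:main} completely in $L$, and show that ZFC does not decide it.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item Assume $V=L$, and let $\omega<\kappa\le\mu$. Then $G(\mu,\kappa)$ has an outer automorphism if and only if $\kappa=\mu$ and $\kappa$ is a limit cardinal.
\item The statement that $G(\aleph_{\omega_1},\aleph_{\omega_1})$ has an outer automorphism is independent of \textup{ZFC}.
\item Let $\kappa$ be regular and uncountable. If $\kappa$ is not inaccessible, then $G(\kappa,\kappa)$ has no outer automorphism. For inaccessible $\kappa$, both alternatives are consistent relative to an inaccessible cardinal.
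\end{enumerate}
\end{corollary}

We also obtain an extension of Theorem~\ref{thm:earlier}(1) to singular cardinals.

\begin{corollary}\label{cor:singular}
If $\kappa$ is a singular strong limit cardinal, $2^\kappa=\kappa^+$ and $\square_\kappa$ holds, then $\Pw(\kappa)/[\kappa]^{<\kappa}$ has a nowhere trivial automorphism.
\end{corollary}

The proof of Theorem~\ref{thm:main}(1) rests on the key idea of Po\'or and Zhang \cite{PZ}. They order their conditions so that an extension must come with a single witness serving all coordinates at once. A \emph{coarsening} step then turns any extension into an exact end-extension, and exact end-extensions have limits. Nontriviality comes from a \emph{surgery} on points that the coordinates seen so far cannot tell apart.

Two changes are needed here. Their surgery alters at most four points in a block, whereas a map that commutes with given permutations has to move whole orbits. We therefore exchange orbits with the same stabilizers. Also, a condition has to determine the images of $\kappa$ many permutations, so it cannot be an initial segment. We run their end-extension scheme in $\cf(\kappa)$ many blocks simultaneously, and our witness is one level above which all the requirements hold exactly. Coarsening is what carries the construction through singular cardinals. The general plan of obtaining an automorphism as a limit of $\kappa^+$ trivial ones is older. It was used at uncountable cardinals by Farah, McKenney and Schimmerling \cite{FMS} for quotients of operator algebras, and in \cite{KLS,KS}; for inaccessible $\kappa$, the construction in \cite{KS} is the nearest relative of ours.

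The proof of Theorem~\ref{thm:main}(2) uses a small family of sets separating the points, and a comparison of the ideals $[\mu]^{<\kappa}$ and $[\mu]^{\le\kappa}$. Arguments of both kinds occur in \cite{LM,ShSt}. The new step is Lemma~\ref{lem:transversal}, which uses the group to show that almost every point behaves like the image of a point.

The sections are arranged as follows.
\begin{enumerate}
\item Section~\ref{sec:prelim} translates Question~\ref{q:main} into a question about $\B(\mu,\kappa)$.
\item Section~\ref{sec:forcing} introduces the forcing.
\item Section~\ref{sec:properties} establishes its properties and proves Theorem~\ref{thm:main}(1).
\item Section~\ref{sec:rigid} proves Theorem~\ref{thm:main}(2) and the corollaries.
\item Section~\ref{sec:questions} lists the cases that remain open.
\end{enumerate}

\section{Preliminaries, notations}\label{sec:prelim}

Fix cardinals $\omega<\kappa\le\mu$, and write $G=G(\mu,\kappa)$ and $\B=\B(\mu,\kappa)$. A set is \emph{small} if it has size ${<}\kappa$, and \emph{large} otherwise. We write $X\eqs Y$ if $X\mathbin\triangle Y$ is small, and $f\eqs g$ if the functions $f$ and $g$ agree outside a small set. The classes of $X\subseteq\mu$ in $\B$ and of $g\in\Sym(\mu)$ in $G$ are denoted by $\bar X$ and $\bar g$. The image of $X$ under $f$ is $f[X]$, and $X$ is \emph{invariant} under $g$ if $g[X]=X$. Inaccessible means uncountable, regular and strong limit.

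\begin{lemma}\label{lem:agree}
If $f,g\colon X\to\mu$ are injections and $f\neqs g$, then $f[H]\cap g[H]=\emptyset$ for some large $H\subseteq X$.
\end{lemma}

\begin{proof}
On the large set where $f$ and $g$ differ, join two points $x,y$ if $f(x)=g(y)$ or $f(y)=g(x)$. This graph has no loops and its degrees are at most $2$, so it can be coloured with three colours. Let $H$ be a large colour class.
\end{proof}

In particular, the action of $G$ on $\B$ is faithful, and we regard $G$ as a group of automorphisms of $\B$.

\begin{definition}
An automorphism $\Phi$ of $\B$ is \emph{normalizing} if $\Phi G\Phi^{-1}=G$.
\end{definition}

We use the following reconstruction theorem of Rubin's type; see \cite{Rubin} and, for this formulation, \cite[Theorem 384D]{Fremlin}. An automorphism of a Boolean algebra is \emph{supported by} $a$ if it fixes every element disjoint from $a$.

\begin{fact}\label{fact:rubin}
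Let $H$ be a group of automorphisms of a complete Boolean algebra $\mathcal C$, such that every nonzero element of $\mathcal C$ supports a nonidentity involution from $H$. Then every automorphism of $H$ is conjugation by an automorphism of $\mathcal C$.
\end{fact}

The next lemma is known (compare \cite{ACM,Truss}).

\begin{lemma}\label{lem:reconstruct}
Every automorphism of $G$ is conjugation by a normalizing automorphism of $\B$.
\end{lemma}

\begin{proof}
Let $G$ act on the completion $\mathcal C$ of $\B$. By Lemma~\ref{lem:agree}, every large subset of $\supp(g)$ has a large subset that $g$ moves off itself. Hence the least element of $\mathcal C$ supporting $\bar g$ is $\overline{\supp(g)}$. Every large set is the support of an involution. So Fact~\ref{fact:rubin} applies, and $\B$ is exactly the set of least supports of members of $G$. It follows that any automorphism of $\mathcal C$ that normalizes $G$ maps $\B$ onto $\B$.
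\end{proof}

Whenever a normalizing $\Phi$ is under discussion, $X'$ denotes a representative of $\Phi(\bar X)$, and $g'$ denotes a representative of $\Phi\bar g\Phi^{-1}$. Thus
\[
(g[X])'\eqs g'[X'].
\]
An injection $f\colon X\to\mu$ \emph{induces $\Phi$ on $X$} if $Y'\eqs f[Y]$ for all $Y\subseteq X$. By Lemma~\ref{lem:agree}, such an $f$ is unique modulo a small set.

\begin{lemma}\label{lem:basic}
Let $\Phi$ be normalizing.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|X'|=|X|$ for every large $X$.
\item If $\Phi$ is trivial on some set of size $\mu$, then $\Phi\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For large $X$ and $Y$, we have $|X|\le|Y|$ if and only if $X$ is covered, modulo a small set, by two translates $g_0[Y]$ and $g_1[Y]$. (For the forward direction, split $X$ into two sets of size $|X|$. Each is a translate of any subset of $Y$ that has size $|X|$ and a complement of size $\mu$.) This relation is preserved by $\Phi$ and by $\Phi^{-1}$. So $\Phi$ induces an order automorphism of the set of cardinals in $[\kappa,\mu]$, which must be the identity.

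(ii) Let $f$ induce $\Phi$ on $X$. Shrinking $X$, assume $|X|=|\mu\setminus X|=\mu$, and let $g$ be an involution exchanging $X$ with its complement. Then $g'\circ f\circ g$ induces $\Phi$ on $\mu\setminus X$. The ranges of these two injections have small intersection, and their union has small complement. Hence there are small sets $N_0,N_1$ and a bijection $e\colon\mu\setminus N_0\to\mu\setminus N_1$ inducing $\Phi$. As $\kappa$ is uncountable, there is a small infinite $P\subseteq\mu\setminus N_0$ with $|P|\ge|N_0|,|N_1|$. Then $|N_0\cup P|=|N_1\cup e[P]|$, so the restriction of $e$ to $\mu\setminus(N_0\cup P)$ extends to a permutation of $\mu$.
\end{proof}

In the descending game of length $\eta$ on a preorder, two players build a decreasing sequence $\langle p_t:0<t<\eta\rangle$. Player I moves at odd stages, and Player II at even stages, including limits. The preorder is \emph{$\eta$-strategically closed} if II has a strategy that always provides her with a legal move.

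\begin{fact}[Ishiu--Yoshinobu \cite{IY}]\label{fact:IY}
If $\square_\kappa$ holds, then every $(\kappa+1)$-strategically closed poset is $\kappa^+$-strategically closed.
\end{fact}

\section{The forcing}\label{sec:forcing}

In this section and the next, $\mu=\kappa$. Put $\theta=\cf(\kappa)$, assume that $\kappa$ is a strong limit cardinal, and fix a strictly increasing continuous sequence $\langle\kappa_\xi:\xi<\theta\rangle$ of infinite cardinals that is cofinal in $\kappa$. Note that $\xi\le\kappa_\xi$. We define a preorder $\PP$.

\begin{enumerate}[label=\textup{(P\arabic*)}]
\item A condition is a triple $p=(\pi_p,\langle M^p_\xi:\xi<\theta\rangle,\langle A^p_\xi:\xi<\theta\rangle)$ such that:
\begin{itemize}
\item $\pi_p\in\Sym(\kappa)$, and $M^p_\xi\subseteq\kappa$ and $A^p_\xi\subseteq\Sym(\kappa)$ have size at most $\kappa_\xi$;
\item both sequences are $\subseteq$-increasing and continuous, $M^p_0=\emptyset$, and $\bigcup_{\xi<\theta}M^p_\xi=\kappa$;
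\item $M^p_\xi$ is invariant under $\pi_p$ and under every member of $A^p_\xi$.
\end{itemize}
We write $A^p=\bigcup_{\xi<\theta}A^p_\xi$, and $g^p=\pi_p\circ g\circ\pi_p^{-1}$ for $g\in\Sym(\kappa)$.

\item For $\zeta<\theta$, let $q\le_\zeta p$ if for every $\xi\in[\zeta,\theta)$:
\begin{enumerate}[label=(\alph*)]
\item $M^p_\xi\subseteq M^q_\xi$ and $A^p_\xi\subseteq A^q_\xi$;
\item for every $g\in A^p_\xi$, the permutations $g^q$ and $g^p$ agree outside $M^q_\xi$;
\item $\pi_q$ agrees with $\pi_p$, and $\pi_q^{-1}$ agrees with $\pi_p^{-1}$, on $M^p_{\xi+1}\setminus M^q_\xi$.
\end{enumerate}
Let $q\le p$ if $q\le_\zeta p$ for some $\zeta<\theta$.
\end{enumerate}

Such a $\zeta$ is a \emph{witness} to $q\le p$. The pair $(M^p_\xi,A^p_\xi)$ is the $\xi$-th \emph{level} of $p$, and $B^p_\xi=M^p_{\xi+1}\setminus M^p_\xi$ is its $\xi$-th \emph{block}. The blocks partition $\kappa$, and $B^p_\xi$ is invariant under $\pi_p$ and $A^p_\xi$. For an example of a condition, take the identity permutation, $A_\xi=\emptyset$ for all $\xi$, and $M_\xi=\kappa_\xi$ for $\xi>0$.

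\begin{observation}\label{obs:basic}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Each $\le_\zeta$ is reflexive and transitive, and $\le_\zeta$ implies $\le_{\zeta'}$ for $\zeta\le\zeta'$. Hence $\le$ is a preorder.
\item To verify (b) for all $\xi\ge\zeta$, it suffices to show that $g^q$ and $g^p$ agree on $B^q_\xi$ whenever $\xi\ge\zeta$ and $g\in A^p_\xi$.
\item If $q\le p$ and $g\in A^p$, then $g\in A^q$ and $g^q\eqs g^p$.
\end{enumerate}
\end{observation}

For the transitivity of (c), note that if $r\le_\zeta q\le_\zeta p$, then $M^p_{\xi+1}\setminus M^r_\xi$ is contained in both $M^p_{\xi+1}\setminus M^q_\xi$ and $M^q_{\xi+1}\setminus M^r_\xi$. The rest is read off from the definitions.

\begin{remark}
By (iii), a condition decides the images of the members of $A^p$ under the automorphism we are building. If we asked only for (iii), the permutations $\pi_p$ along a decreasing sequence would have no reason to converge. Clause (c) says that, inside each of its blocks, the stronger condition end-extends the weaker one. It is the counterpart of the relation $(\bigstar)$ of \cite{PZ}.
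\end{remark}

\section{Properties of the forcing}\label{sec:properties}

\begin{lemma}\label{lem:main}
\leavevmode
\begin{enumerate}[label=\textup{\arabic*)},start=0]
\item For all $p\in\PP$ and $g\in\Sym(\kappa)$ there is $q\le_0p$ with $\pi_q=\pi_p$ and $g\in A^q_0$.
\item $\PP$ is $(\kappa+1)$-strategically closed.
\item If $\kappa$ is regular, then every decreasing sequence in $\PP$ of length at most $\kappa$ has a lower bound.
\item For every $p\in\PP$ there are $q_0,q_1\le_0p$ and $h\in A^{q_0}\cap A^{q_1}$ with $h^{q_0}\neqs h^{q_1}$.
\item If $2^\kappa=\kappa^+$ and $\PP$ is $\kappa^+$-strategically closed, then $G$ has $2^{\kappa^+}$ automorphisms each of which agrees with an inner automorphism on every subset of size at most $\kappa$.
\end{enumerate}
\end{lemma}

We take the items in order. When $\langle p_t\rangle$ is a sequence of conditions, we abbreviate $\pi_{p_t}$, $M^{p_t}_\xi$, $A^{p_t}_\xi$ and $g^{p_t}$ to $\pi_t$, $M^t_\xi$, $A^t_\xi$ and $g^{(t)}$.

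\subsection{Adding a permutation: item 0)}

\begin{proof}[Proof of \textup{0)}]
Let $\pi_q=\pi_p$ and $A^q_\xi=A^p_\xi\cup\{g\}$. Let $M^q_\xi$ be the closure of $M^p_\xi$ under the group generated by $A^q_\xi\cup\{\pi_p\}$. This set has size at most $\kappa_\xi$. The new sequence is continuous, because each point of the closure is obtained from one point and finitely many generators. Clauses (b) and (c) hold because $\pi_q=\pi_p$.
\end{proof}

\subsection{Strategic closure: item 1)}

We first take limits one block at a time.

\begin{claim}\label{claim:block}
Let $\xi<\theta$ and $\nu>0$, and let $\langle p_t:t<\nu\rangle$ be $\le_\xi$-decreasing. Put
\[
M=\bigcup_{t<\nu}M^t_\xi,\qquad B=\Bigl(\bigcup_{t<\nu}M^t_{\xi+1}\Bigr)\setminus M.
\]
Then $M$ and $B$ are invariant under each $A^t_\xi$, and there is a permutation $\rho$ of $B$ such that for all $t<\nu$:
\begin{enumerate}[label=\textup{(\roman*)}]
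\item $\rho$ agrees with $\pi_t$, and $\rho^{-1}$ with $\pi_t^{-1}$, on $M^t_{\xi+1}\setminus M$;
\item $\rho\circ g\circ\rho^{-1}$ agrees with $g^{(t)}$ on $B$, for every $g\in A^t_\xi$.
\end{enumerate}
\end{claim}

\begin{proof}
The sets $D_t=M^t_{\xi+1}\setminus M$ increase to $B$. A member of $A^t_\xi$ leaves $M^s_\xi$ and $M^s_{\xi+1}$ invariant for all $s\ge t$. So it leaves invariant $M$, $B$, and every $D_s$ with $s\ge t$.

Let $x\in D_t$. For $s\ge t$, clause (c) gives $\pi_t(x)=\pi_s(x)$, and this point is outside $M^s_\xi$ because $x$ is. Hence $\pi_t(x)\in D_t$. The same reasoning applies to $\pi_t^{-1}$. So $\pi_t\rest D_t$ is a permutation of $D_t$, and these permutations extend one another. Their union $\rho$ satisfies (i).

For (ii), let $g\in A^t_\xi$ and $x\in B$, and pick $s\ge t$ with $x\in D_s$. Since $D_s$ is invariant under $g$ and $\pi_s$, we have $\rho g\rho^{-1}(x)=g^{(s)}(x)$. This equals $g^{(t)}(x)$ by clause (b), as $x\notin M^s_\xi$.
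\end{proof}

\begin{claim}\label{claim:limit}
Let $\nu>0$ and let $\langle p_t:t<\nu\rangle$ be $\le_0$-decreasing. Suppose that for every $\xi<\theta$ the sets $M_\xi=\bigcup_{t<\nu}M^t_\xi$ and $A_\xi=\bigcup_{t<\nu}A^t_\xi$ have size at most $\kappa_\xi$. Then there is a condition $q$ with levels $(M_\xi,A_\xi)$ such that $q\le_0p_t$ for all $t<\nu$.
\end{claim}

\begin{proof}
Both sequences are increasing and continuous, so the sets $M_{\xi+1}\setminus M_\xi$ partition $\kappa$. On each of them, let $\pi_q$ be the permutation given by Claim~\ref{claim:block}. Then $q$ is a condition. Clause (c) follows from (i), and clause (b) from (ii) and Observation~\ref{obs:basic}(ii).
\end{proof}

The next lemma corresponds to the coarsening lemma of \cite{PZ}. It resets the witness to $0$ and leaves any prescribed initial segment of the levels untouched.

\begin{lemma}[Coarsening]\label{lem:coarsening}
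Let $q\le p$ and $\zeta<\theta$. There is $r\le q$ such that $r\le_0p$, and $r$ has the same $\xi$-th level as $p$ for every $\xi\le\zeta$.
\end{lemma}

\begin{proof}
By item 0) we may assume that $\pi_p\in A^q_0$. Increasing $\zeta$, we may also assume that $q\le_\zeta p$. Then $K=M^q_{\zeta+1}$ contains $M^p_{\zeta+1}$ and is invariant under $\pi_p$, $\pi_q$ and $A^p_\zeta$. Let $r$ have the levels of $p$ up to and including $\zeta$, and the levels of $q$ above $\zeta$. Put
\[
\pi_r=(\pi_p\rest K)\cup(\pi_q\rest(\kappa\setminus K)).
\]
The levels of $r$ are increasing and continuous. Each $M^r_\xi$ is either contained in $K$ and $\pi_p$-invariant, or contains $K$ and is $\pi_q$-invariant. So $r$ is a condition.

Let $\xi>\zeta$. The complement of $M^q_\xi$ is invariant under $\pi_q$ and $A^q_\xi$, and $\pi_r$ agrees with $\pi_q$ on it. Therefore $r\le_{\zeta+1}q$, and so $r\le_{\zeta+1}p$.

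It remains to check (a)--(c) for $r$ and $p$ at $\xi\le\zeta$. Clause (a) is clear, and (c) holds because $M^p_{\xi+1}\subseteq K$. Let $g\in A^p_\xi$. On $K$ we have $g^r=g^p$. Outside $K$ we have $g^r=g^q$, and $g^q=g^p$ there by (b) at level $\zeta+1$. So $g^r=g^p$ everywhere.
\end{proof}

\begin{proof}[Proof of \textup{1)}]
Player II keeps her own moves $r_t$ decreasing in $\le_0$. At stage $2$ she repeats the move of Player I. Suppose that she has played $r_t$, where $t<\kappa$, and that I has answered with $q$. She picks $\zeta$ with $t<\kappa_\zeta$, and plays the condition that Lemma~\ref{lem:coarsening} gives for $q\le r_t$ and $\zeta$. At a limit stage $t\le\kappa$ she applies Claim~\ref{claim:limit} to her earlier moves.

We must check the size hypothesis of that claim. A successor step from a stage $t\ge\kappa_\xi$ does not change the $\xi$-th level, and limit steps take unions. So the $\xi$-th level of her moves is constant from stage $\kappa_\xi$ on. Hence each union in question is a union of at most $\kappa_\xi$ sets of size at most $\kappa_\xi$.
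\end{proof}

\subsection{Closure at an inaccessible: item 2)}

\begin{proof}[Proof of \textup{2)}]
Here $\theta=\kappa$. Let $\langle p_t:t<\nu\rangle$ be decreasing, where $0<\nu\le\kappa$. Since $\kappa$ is regular, there is a club $D\subseteq\kappa$ of nonzero limit ordinals such that for $\delta\in D$ and $t\le s<\min\{\nu,\delta\}$,
\[
M^t_\delta=\delta\qquad\text{and}\qquad p_s\le_\delta p_t.
\]
For $\xi<\min D$ let $\nu_\xi=1$. For $\xi\ge\min D$ let $\nu_\xi=\min\{\nu,\max(D\cap(\xi+1))\}$. Then the sequence $\langle\nu_\xi:\xi<\kappa\rangle$ is nondecreasing, $\nu_{\xi+1}=\nu_\xi\le\kappa_\xi$, and $\langle p_t:t<\nu_\xi\rangle$ is $\le_\xi$-decreasing. Define
\[
M_\xi=\bigcup_{t<\nu_\xi}M^t_\xi,\qquad A_0=A^0_0,\qquad A_{\xi+1}=\bigcup_{t<\nu_\xi}A^t_{\xi+1},
\]
and let $A_\xi=\bigcup_{\xi'<\xi}A_{\xi'}$ for limit $\xi$. All these sets have the permitted size, and $A_\xi\subseteq\bigcup_{t<\nu_\xi}A^t_\xi$. In particular both sequences are increasing, and $M_\xi$ is invariant under $A_\xi$.

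The sequence $\langle M_\xi:\xi<\kappa\rangle$ is continuous. At a limit $\xi\notin D$, this is because $\nu_{\xi'}=\nu_\xi$ for all sufficiently large $\xi'<\xi$. At $\xi\in D$, it is because $M_\xi=\xi=\bigcup_{\xi'<\xi}M^0_{\xi'}$.

On $M_{\xi+1}\setminus M_\xi$, let $\pi$ be the permutation that Claim~\ref{claim:block} gives for $\langle p_t:t<\nu_\xi\rangle$. This defines a condition $q=(\pi,\langle M_\xi\rangle,\langle A_\xi\rangle)$. Given $t<\nu$, pick $\zeta$ with $t<\nu_\zeta$. For $\xi>\zeta$ we have $M^t_\xi\subseteq M_\xi$ and $A^t_\xi\subseteq A_\xi$, using the continuity of $\langle A^t_\xi:\xi<\kappa\rangle$ at limits. By Claim~\ref{claim:block} and Observation~\ref{obs:basic}(ii), $q\le_{\zeta+1}p_t$.
\end{proof}

\subsection{The surgery: item 3)}

This is the only place where we use that $\kappa$ is a strong limit.

\begin{proof}[Proof of \textup{3)}]
Let $\Gamma_\xi$ be the group generated by $A^p_\xi\cup\{\pi_p\}$, so that $|\Gamma_\xi|\le\kappa_\xi$. We define by recursion $\Gamma_\xi$-invariant sets $M_\xi\supseteq M^p_\xi$ of size at most $\kappa_\xi$. Let $M_0=\emptyset$, and take unions at limits. The union is $\Gamma_\xi$-invariant by the continuity of the sequence of groups.

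Suppose that $M_\xi$ is given. The set $M_\xi\cup M^p_{\xi+1}$ is small and $\Gamma_\xi$-invariant, so its complement consists of $\kappa$ many $\Gamma_\xi$-orbits. Choose a point in each of them, and call the stabilizer of that point in $\Gamma_\xi$ its \emph{pattern}. There are at most $2^{\kappa_\xi}<\kappa$ patterns. Hence we can find points $x_i,y_i$ $(i<\kappa_\xi)$, lying in pairwise distinct orbits and all having the same pattern. Let $X_\xi$ be the union of the orbits of the $x_i$, and $Y_\xi$ the union of the orbits of the $y_i$. Both sets have size $\kappa_\xi$. Since the stabilizers coincide, the formulas
\[
\tau_\xi(\gamma(x_i))=\gamma(y_i),\qquad\tau_\xi(\gamma(y_i))=\gamma(x_i)\qquad(\gamma\in\Gamma_\xi,\ i<\kappa_\xi)
\]
define an involution of $X_\xi\cup Y_\xi$ that commutes with $\Gamma_\xi$. Let $M_{\xi+1}$ be the closure of $M_\xi\cup M^p_{\xi+1}\cup X_\xi\cup Y_\xi$ under $\Gamma_{\xi+1}$.

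Let $\tau$ be the union of the $\tau_\xi$, extended by the identity. Let $h$ be a permutation with support $\bigcup_\xi X_\xi$ that leaves each $X_\xi$ invariant. Since $X_\xi\cup Y_\xi\subseteq M_{\xi+1}\setminus M_\xi$, both $\tau$ and $h$ leave every $M_\xi$ invariant. So, with $A_\xi=A^p_\xi\cup\{h\}$,
\[
q_0=(\pi_p,\langle M_\xi\rangle,\langle A_\xi\rangle)\qquad\text{and}\qquad q_1=(\pi_p\circ\tau,\langle M_\xi\rangle,\langle A_\xi\rangle)
\]
are conditions, and clearly $q_0\le_0p$.

On the $\Gamma_\xi$-invariant set $M_{\xi+1}\setminus M_\xi$, the map $\tau$ commutes with $\Gamma_\xi$. This gives clause (b) for $q_1$ and $p$. The set $M^p_{\xi+1}\setminus M_\xi$ is $\pi_p$-invariant and $\tau$ is the identity on it, which gives (c). Thus $q_1\le_0p$.

Finally, the supports of $h^{q_0}$ and $h^{q_1}$ are $\pi_p[\bigcup_\xi X_\xi]$ and $\pi_p[\bigcup_\xi Y_\xi]$. These are disjoint sets of size $\kappa$.
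\end{proof}

\subsection{The automorphisms: item 4)}

\begin{proof}[Proof of \textup{4)}]
Enumerate $\Sym(\kappa)$ as $\langle g_\beta:\beta<\kappa^+\rangle$, and fix a winning strategy for II in the game of length $\kappa^+$. To each $b\colon\kappa^+\to2$ we associate a play in which II follows this strategy.

The $\beta$-th move of Player I is made as follows. Let $p$ be the preceding move, or a fixed condition if $\beta=0$. Using item 0) twice, he finds $p^*\le p$ with $\pi_{p^*}=\pi_p$ such that $A^{p^*}$ contains both $g_\beta$ and $\pi_p^{-1}g_\beta\pi_p$. He applies item 3) to $p^*$ and plays $q_{b(\beta)}$. All choices are made by a fixed well-ordering, so the pair $q_0,q_1$ depends only on $b\rest\beta$.

Every permutation $g$ belongs to $A^p$ for some $p$ in the play. By Observation~\ref{obs:basic}(iii), the class $\overline{g^p}=\bar\pi_p\,\bar g\,\bar\pi_p^{-1}$ is constant from then on. Let $\alpha_b(\bar g)$ be this eventual value. As $\kappa^+$ is regular, on any set of at most $\kappa$ elements of $G$ the map $\alpha_b$ agrees with conjugation by a single $\bar\pi_p$. In particular, it is an injective homomorphism. It is surjective, because with $p$ as in the $\beta$-th move it sends the class of $\pi_p^{-1}g_\beta\pi_p$ to $\bar g_\beta$.

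If $b$ and $c$ first differ at $\beta$, then $\alpha_b$ and $\alpha_c$ differ at $\bar h$, where $h$ is the permutation supplied by item 3) at the $\beta$-th move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
The preorder $\PP$ is $\kappa^+$-strategically closed. This follows from item 2) if $\kappa$ is regular, and from item 1) and Fact~\ref{fact:IY} if $\square_\kappa$ holds. So item 4) applies. Since $|G|\le2^\kappa=\kappa^+$, the group $G$ has at most $2^{\kappa^+}$ automorphisms and at most $\kappa^+$ inner ones. Hence $|\Out(G)|=2^{\kappa^+}$.
\end{proof}

\section{The rigid cases}\label{sec:rigid}

We drop the assumptions made at the start of Section~\ref{sec:forcing}. By Lemma~\ref{lem:reconstruct}, it suffices for Theorem~\ref{thm:main}(2) to show, under its hypotheses, that every normalizing automorphism $\Phi$ of $\B$ belongs to $G$.

\subsection{The case $\mu=\kappa$}

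The following lemma holds for every uncountable $\kappa$.

\begin{lemma}\label{lem:transversal}
Let $\mu=\kappa$, let $\Phi$ be normalizing, and let $\mathcal X\subseteq\Pw(\kappa)$ have size less than $\cf(\kappa)$. Then for every $y$ outside a small set there is $x<\kappa$ such that
\[
x\in X\iff y\in X'\qquad\text{for all }X\in\mathcal X.
\]
\end{lemma}

\begin{proof}
We replace each point by a large set, where the conclusion is easy, and then use a permutation to return to the points. Partition $\kappa$ into large sets $S_x$ $(x<\kappa)$, and for $X\subseteq\kappa$ put $\widehat X=\bigcup_{x\in X}S_x$. Let $N$ be the set of all $z<\kappa$ for which no $x$ satisfies
\[
x\in X\iff z\in(\widehat X)'\qquad\text{for all }X\in\mathcal X.
\]
Fix $x$. If $x\in X$ then $S_x'\setminus(\widehat X)'$ is small, and if $x\notin X$ then $S_x'\cap(\widehat X)'$ is small. Since $|\mathcal X|<\cf(\kappa)$, it follows that $S_x'\cap N$ is small.

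Choose $Z$ with $Z'\eqs N$. Then $S_x\cap Z$ is small for every $x$, so we can pick $t(x)\in S_x\setminus Z$. The map $t$ is injective.

Let $W\subseteq\kappa$ be large with large complement. Then $t[W]$ has large complement too, so $t\rest W$ extends to a permutation $g$ of $\kappa$. We have
\[
g[W]\cap Z=\emptyset\qquad\text{and}\qquad g[W\cap X]=g[W]\cap\widehat X\quad(X\in\mathcal X).
\]
Applying $\Phi$, we see that $g'[W']\cap N$ is small, and that $g'[W'\cap X']\eqs g'[W']\cap(\widehat X)'$ for $X\in\mathcal X$. Use $|\mathcal X|<\cf(\kappa)$ once more. For every $y\in W'$ outside a small set, $g'(y)\notin N$ and
\[
y\in X'\iff g'(y)\in(\widehat X)'\qquad\text{for all }X\in\mathcal X.
\]
By the definition of $N$, such a $y$ has the required property. The same argument applies to $\kappa\setminus W$, and $W'\cup(\kappa\setminus W)'\eqs\kappa$.
\end{proof}

\begin{lemma}\label{lem:equal}
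If $\mu=\kappa\le2^\lambda$ for some $\lambda<\cf(\kappa)$, then every normalizing $\Phi$ belongs to $G$.
\end{lemma}

\begin{proof}
The cardinal $\lambda$ is infinite, and there is a family $\mathcal X$ of at most $\lambda$ sets that separates the points of $\kappa$. So the point $x$ in Lemma~\ref{lem:transversal} is unique. Call it $f(y)$, and let $f(y)=0$ if there is no such point. Given any $Y\subseteq\kappa$, apply that lemma to $\mathcal X\cup\{Y\}$. For all $y$ outside a small set it gives a point, which must be $f(y)$. Therefore
\[
Y'\eqs f^{-1}[Y]\qquad\text{for every }Y\subseteq\kappa.
\]
Likewise there is $e\colon\kappa\to\kappa$ such that $e^{-1}[Y]$ represents $\Phi^{-1}(\bar Y)$ for every $Y$.

It follows that $(f\circ e)^{-1}[X]\eqs X\eqs(e\circ f)^{-1}[X]$ for all $X\in\mathcal X$. Since $\mathcal X$ separates points and $\lambda<\cf(\kappa)$, the sets $P=\{x:f(e(x))=x\}$ and $Q=\{y:e(f(y))=y\}$ have small complements. The map $e\rest P$ is a bijection onto $Q$ with inverse $f\rest Q$. So it induces $\Phi$ on $P$, and Lemma~\ref{lem:basic}(ii) applies.
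\end{proof}

\subsection{The case $\mu=\kappa^+$}

\begin{lemma}\label{lem:successor}
If $\mu=\kappa^+$, then every normalizing $\Phi$ belongs to $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(i), $\Phi$ induces a normalizing automorphism of $\B(\mu,\mu)$. By Lemma~\ref{lem:equal}, applied at $\mu$ with $\lambda=\kappa$, the latter is induced by a permutation. Composing $\Phi$ with a member of $G$, we may thus assume that
\begin{equation}\label{eq:close}
|X'\mathbin\triangle X|\le\kappa\qquad\text{for all }X\subseteq\mu.
\end{equation}
By Lemma~\ref{lem:basic}(ii), it suffices to find a set of size at most $\kappa$ such that $X'\eqs X$ for every $X$ disjoint from it. Suppose that there is none. We choose pairwise disjoint sets $X_\xi,Y_\xi$ $(\xi<\mu)$ of size $\kappa$ with $X_\xi'\eqs Y_\xi$.

At step $\xi$, let $P$ be the union of the sets chosen so far, and choose $P_0$ with $P_0'\eqs P$. Both sets have size at most $\kappa$, so there is $X$ disjoint from $P\cup P_0$ with $X'\neqs X$. If $X\setminus X'$ is large, let $X_\xi$ be a subset of it of size $\kappa$. Otherwise $X'\setminus X$ is large, and we let $X_\xi\subseteq X$ be a set of size $\kappa$ with $X_\xi'\cap X$ small. In both cases $X_\xi'\cap X_\xi$ is small. So is $X_\xi'\cap P$, since $X_\xi$ misses $P_0$. Put $Y_\xi=X_\xi'\setminus(P\cup X_\xi)$.

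Now let $X=\bigcup_{\xi<\mu}X_\xi$. Then $X'$ meets every $Y_\xi$, while $X$ meets none. This contradicts \eqref{eq:close}.
\end{proof}

\subsection{The case $\mu>\kappa^+$}

\begin{lemma}\label{lem:above}
If $\mu>\kappa^+$, then every normalizing $\Phi$ belongs to $G$.
\end{lemma}

\begin{proof}
We first show that $\Phi$ is trivial on every set $X$ of size $\kappa^+$. By Lemma~\ref{lem:basic}(i), there is $g\in\Sym(\mu)$ with $g[X']=X$. Then $\bar g\Phi$ fixes $\bar X$, so it normalizes the group of those members of $G$ that are supported by $\bar X$. This group is $\Sym(X)$ modulo small supports: if $\supp(h)\setminus X$ is small, then so is its closure under $h$ and $h^{-1}$, and we may redefine $h$ to be the identity on that closure. Hence Lemma~\ref{lem:successor} applies to the restriction of $\bar g\Phi$ to the subsets of $X$.

Next we glue. Let $\Gamma$ be a group of size $\kappa$, and identify the underlying set with $\mu\times\Gamma$. Let $\Gamma$ act by left multiplication on the second coordinate. Its orbits are the \emph{rows} $R_\xi=\{\xi\}\times\Gamma$. For $J\subseteq\mu$ write $R_J=J\times\Gamma$. Fix a representative $\gamma'$ for each $\gamma\in\Gamma$.

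Call an injection on $R_\xi$ \emph{exact} if it induces $\Phi$ on $R_\xi$, and composing it with $\gamma$ on the right gives the same map as composing it with $\gamma'$ on the left, for every $\gamma\in\Gamma$. Two exact maps on the same row agree at some point, by Lemma~\ref{lem:agree}. Since $\Gamma$ is transitive on the row, they are equal. Let $f$ be the union of all exact maps.

Let $|J|=\kappa^+$, and let $f_J$ induce $\Phi$ on $R_J$. For $\gamma\in\Gamma$, the injections $f_J\circ\gamma$ and $\gamma'\circ f_J$ on $R_J$ send every subset to almost equal sets. By Lemma~\ref{lem:agree} they agree outside a small set. Taking the union of these $\kappa$ exceptional sets, we obtain:
\begin{equation}\label{eq:rows}
f_J\rest R_\xi\text{ is exact, and so equals }f\rest R_\xi,\text{ for all but at most $\kappa$ many }\xi\in J.
\end{equation}

Call a set $I\subseteq\mu$ of size at most $\kappa$ \emph{bad} unless $f$ is defined and injective on $R_I$ and induces $\Phi$ there. There cannot be $\kappa^+$ pairwise disjoint bad sets. For if $J$ were their union, then by \eqref{eq:rows} there would be one of them, $I$, with $f\rest R_I=f_J\rest R_I$. Let $J_0$ be the union of a maximal pairwise disjoint family of bad sets. Then $|J_0|\le\kappa$, and every bad set meets $J_0$.

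Thus $f$ is an injection on $X=R_{\mu\setminus J_0}$, and $Y'\eqs f[Y]$ for every $Y\subseteq X$ of size at most $\kappa$. The classes of sets of size $\kappa$ are dense in $\B$. So for an arbitrary $Y\subseteq X$, both $\Phi(\bar Y)$ and $\overline{f[Y]}$ are the supremum of the classes $\overline{f[Y_0]}$ with $Y_0\in[Y]^{\le\kappa}$. Hence $f$ induces $\Phi$ on $X$, and Lemma~\ref{lem:basic}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
Combine Lemma~\ref{lem:reconstruct} with Lemmas~\ref{lem:equal}, \ref{lem:successor} and \ref{lem:above}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) In $L$, GCH holds, and so does $\square_\kappa$ for every uncountable $\kappa$ \cite{Jensen}. So Theorem~\ref{thm:main}(1) covers the case in which $\kappa=\mu$ is a limit cardinal, and Theorem~\ref{thm:main}(2) covers all other cases.

(2) There is an outer automorphism in $L$. If $2^{\aleph_0}\ge\aleph_{\omega_1}$, then there is none, by Theorem~\ref{thm:main}(2) with $\lambda=\omega$.

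(3) If $\kappa$ is regular and not inaccessible, then $\kappa\le2^\lambda$ for some $\lambda<\cf(\kappa)$. If $\kappa$ is inaccessible, then it is inaccessible in $L$, and there $G(\kappa,\kappa)$ has an outer automorphism. In the model of Theorem~\ref{thm:earlier}(2) it has none, by Lemmas~\ref{lem:reconstruct} and \ref{lem:basic}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:singular}]
By Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:reconstruct}, there is a normalizing automorphism of $\B(\kappa,\kappa)$ outside $G(\kappa,\kappa)$. It is nowhere trivial by Lemma~\ref{lem:basic}(ii).
\end{proof}

\section{Concluding remarks and open questions}\label{sec:questions}

Our results answer Question~\ref{q:main} for all $\kappa$ and $\mu$ in $L$. Under GCH they answer it except when $\kappa=\mu$ is singular and $\square_\kappa$ fails. In that case $\PP$ is still $(\kappa+1)$-strategically closed, so forcing with it adds no new permutations of $\kappa$. By items 0) and 3) of Lemma~\ref{lem:main}, the generic filter defines an outer automorphism. We do not know whether the forcing can be avoided.

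\begin{question}
Suppose that $\kappa$ is a singular strong limit cardinal and $2^\kappa=\kappa^+$. Must $G(\kappa,\kappa)$ have an outer automorphism?
\end{question}

Lemma~\ref{lem:transversal} handles fewer than $\cf(\kappa)$ sets at a time, and so it says little when the cofinality is countable.

\begin{question}
Is it consistent that every automorphism of $G(\aleph_\omega,\aleph_\omega)$ is inner? Does $G(\kappa,\kappa)$ have only inner automorphisms whenever $\kappa$ is uncountable and not a strong limit?
\end{question}

Finally, we have considered only quotients of the full symmetric group. Its other simple sections lead to a similar problem.

\begin{question}
Let $\kappa$ be inaccessible and $\mu>\kappa$. Can $S_{\kappa^+}(\mu)/S_\kappa(\mu)$ have an automorphism that is not induced by a permutation of $\mu$?
\end{question}

\end{document}
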